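\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\cB{\mathcal B}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\one{\mathbf 1}

\begin{document}

\title[Fringe subtrees in random B-trees]
{Fringe subtrees in random B-trees: the upper levels are half full or completely full}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fringe subtrees of B-trees built by random insertions. Yao proved that, for large order, the leaves are filled to a fraction $\log 2\approx69\%$ of their capacity. We show that this law fails above the leaves. Let first the number of keys and then the order tend to infinity. For odd order $2m-1$, almost all nodes at each level $h\ge2$ have exactly $m$ children, the least possible number. For even order $2m$, with a full node halved before it accepts a new child, almost all have exactly $2m$ children, the greatest possible number. This holds uniformly for $h\le m^{1/10}$. For fixed $h$ we also find the second term of the mean degree, which comes from the extremes of a branching random walk.
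\end{abstract}

\maketitle

\section{Introduction}

This paper is about the fringe subtrees of random B-trees, which are defined in Section~\ref{Strees}. A \emph{fringe subtree} is formed by one node together with everything below it; the general theory is due to Aldous \cite{Aldous}. We determine the typical shape of a fringe subtree of given height when the order of the B-tree is large.

P\'olya urns are the standard tool for counting fringe subtrees in search trees. The method goes back to Yao's analysis \cite{Yao} of 2--3 trees and B-trees, and it was put in the language of urns in \cite{BagchiPal,AFP}; see \cite{Janson} for the general limit theory. Holmgren, Janson and \v{S}ileikis \cite{HJS} carried it through for arbitrary fringe subtrees of $m$-ary search trees. They found all eigenvalues of the urns and proved joint asymptotic normality for $m\le26$. For larger $m$, the number of nodes is not asymptotically normal \cite{ChernHwang}. The limiting frequencies, however, are explicit for every $m$, see \cite{HJ}. They rest on the fact that a fringe subtree of given size is itself a random $m$-ary search tree.

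B-trees, the multiway search trees used in practice, lack this recursive property, and much less is known about them. The subtrees of a fixed height still form an urn, but for order $2m-1$ it has more than $m^m$ types already at height two. Yao \cite{Yao} solved the urn for the leaves and proved that, for large order, they are filled to a fraction $\log2$ of their capacity. The fluctuations of this urn are normal only for $m\le59$, see \cite{Burns}. For 2--3 trees, the urns for heights two and three were solved by computation in \cite{Yao} and \cite{EZGMW}; see \cite{BaezaYates} for a survey. To our knowledge, no level above the leaves has been analysed for large orders. A common rule of thumb applies the figure $69\%$ to every level.

We show that this rule is wrong, and that the truth is as far from it as possible. For odd order, the levels above the leaves are asymptotically half full. If each node is given room for one more child, they are asymptotically completely full. In both cases, the part of a typical fringe subtree above the leaves is a complete tree.

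The reason is that large leaves have almost deterministic lifetimes, so neighbouring leaves split almost simultaneously. (Waves of splits among the leaves have been observed in databases, see \cite{Waves}. A similar near-periodicity is behind the phase transitions mentioned above, but there it affects only the fluctuations.) A node above the leaves therefore sees the number of its children double in short bursts. There is one degree that a burst reproduces exactly. We show that a rare fluctuation drives any node to this degree, and that the loss of synchrony needed to leave it is much rarer still.

\begin{rem}\label{Rlimits}
As in \cite{Yao}, our main results concern the limit in which the number of keys tends to infinity first and the order afterwards. They say nothing about small orders. They also leave open the behaviour of level $h$ as $h\to\infty$ with the order fixed, and hence the asymptotic height of a B-tree of fixed order. For even order we treat the splitting rule in Section~\ref{Strees}. We do not treat the variant in which the extra child always goes to the same side, nor top-down splitting.
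\end{rem}

\subsection{Composition of the paper}
Section~\ref{Strees} defines the trees and Section~\ref{Smain} states the results. In Section~\ref{Surn} a P\'olya urn gives the existence of the limiting frequencies. Section~\ref{Sbrw} describes the leaves by a branching random walk. Section~\ref{Sperfect} contains two deterministic lemmas on the effect of a burst, and Section~\ref{Sgood} contains the main estimate. The theorems are proved in Sections~\ref{Sproofs} and~\ref{Spower}.

\section{The random trees}\label{Strees}

Fix an integer $m\ge2$. We count levels from the bottom. Level $0$ consists of the \emph{gaps} (external nodes), and level $1$ consists of the \emph{leaves}. The children of a node at level $h\ge1$ are at level $h-1$, and their number is the \emph{degree} of the node. A node of degree $i$ holds $i-1$ keys, so a tree with $n$ keys has $n+1$ gaps. All trees are ordered.

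A gap or node \emph{splits} when it is replaced by two adjacent ones at the same level; its parent then gains a child. We start with one leaf that has one gap. The keys arrive in uniformly random order, which means that each insertion splits a uniformly chosen gap. Further splits are governed by one of the following rules.

\begin{description}
\item[Odd order $2m-1$] A node that reaches degree $2m$ splits at once into two nodes of degree $m$. This is the B-tree of Bayer and McCreight \cite{BM}; the case $m=2$ is the 2--3 tree.
\item[Even order $2m$] A node may have degree $2m$. When a child of such a node splits, the node first splits into two nodes of degree $m$. The half containing that child then takes in the extra child.
\end{description}

When the root splits, a new root of degree $2$ is created. It is convenient to imagine an infinite chain of nodes of degree $1$ above the root, so that every level is non-empty. The \emph{height} is the level of the root. Every node below the root, other than a gap, has degree at least $m$.

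We write $\cB_n$ for the random tree with $n$ keys, and put
\begin{equation}
a:=\begin{cases} m,&\text{for odd order},\\ 2m,&\text{for even order}.\end{cases}
\end{equation}
Thus $a$ is the smallest permitted degree in the first case and the largest in the second.

Logarithms are natural unless a base is shown, and $\gl:=\log2$. The letters $c$ and $C$ denote positive absolute constants that may change from one occurrence to the next.

\section{Main results}\label{Smain}

\subsection{Fringe subtrees of given height}
Let $N_h(n)$ be the number of nodes at level $h$ in $\cB_n$. For $h\ge2$, call a node at level $h$ \emph{complete} if all nodes at levels $2,\dots,h$ in its fringe subtree have degree exactly $a$. Let $N_h^*(n)$ be the number of complete nodes at level $h$. By Proposition~\ref{Purn} below, there are constants $c_h>0$ and $\rho_h$, depending on the order, such that almost surely
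\begin{equation}
\frac{N_h(n)}n\to c_h,\qquad \frac{N^*_h(n)}{N_h(n)}\to\rho_h
\qquad\text{as } n\to\infty.
\end{equation}

\begin{thm}\label{Tcomplete}
For both odd and even order, and for all $m$ and $h$ with $2\le h\le m^{1/10}$,
\begin{equation}
\rho_h\ge 1-C\,\frac{h\log m}{\sqrt m}.
\end{equation}
\end{thm}

\subsection{Mean degrees and numbers of nodes}
The mean degree at level $h$ is $N_{h-1}(n)/N_h(n)$. It converges almost surely to $d_h:=c_{h-1}/c_h$, where $c_0:=1$. For the leaves, Yao's theorem says that
\begin{equation}\label{yao}
d_1=2m\log2+O(1);
\end{equation}
this holds for both rules, see the proof of Lemma~\ref{Label}.

\begin{thm}\label{Tmean}
Uniformly for $2\le h\le m^{1/10}$,
\begin{equation}\label{dh}
d_h=a\Bigl(1+O\Bigl(\frac{h\log m}{\sqrt m}\Bigr)\Bigr).
\end{equation}
Moreover, for every fixed $h\ge2$, as $m\to\infty$,
\begin{equation}\label{dh2}
d_h=\begin{cases}
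m\Bigl(1+(1+o(1))\dfrac{\log m}{\sqrt{m\log2}}\Bigr),&\text{for odd order},\\[10pt]
2m\Bigl(1-(1+o(1))\dfrac{\log m}{\sqrt{m\log2}}\Bigr),&\text{for even order}.
\end{cases}
\end{equation}
\end{thm}

Thus the fraction of the capacity that is used at level $h\ge2$ tends to $\frac12$ for odd order and to $1$ for even order. The correction in \eqref{dh2} decays slowly: $\log m/\sqrt{m\log2}$ is about $0.26$ for $m=1000$.

\begin{cor}\label{Cnodes}
Uniformly for $1\le h\le m^{1/10}$, the limiting probability that an insertion splits at least $h$ nodes is
\begin{equation}\label{ch}
c_h=\frac{1+O(h\log m/\sqrt m)}{2m\log2\cdot a^{h-1}}.
\end{equation}
The total number of nodes in $\cB_n$, gaps excluded, is almost surely asymptotic to
\begin{equation}\label{total}
c_1\Bigl(1+\frac{1+O(\log m/\sqrt m)}{a}\Bigr)\,n .
\end{equation}
\end{cor}

\begin{rem}
An analysis of the leaves alone, as in \cite{Yao}, shows that the number of nodes above the leaves is between about $1/(2m)$ and $1/m$ times the number of leaves. By \eqref{total}, the upper bound is asymptotically attained for odd order and the lower bound for even order.
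\end{rem}

\subsection{Trees of moderate size}
For general $m$, our proofs apply only when $n$ is extremely large. When $m$ is a power of two, the same structure is present from the start, and it determines the height.

\begin{thm}\label{Tpower}
Fix $\eps>0$ and let $m\to\infty$ through the powers of two. With probability tending to $1$, the following hold for all $n$ with $2m\le n\le2^{m^{2/5}}$ simultaneously.
\begin{enumerate}
\item[(i)] The height of $\cB_n$ is $\log n/\log a+O(1)$.
\item[(ii)] If the fractional part of $\log_2n$ lies in $[\eps,1-\eps]$, then every node strictly between the leaves and the root has degree $a$.
\end{enumerate}
\end{thm}

\section{A P\'olya urn to count fringe subtrees in random B-trees}\label{Surn}

Fix $m$ and $h\ge1$. A \emph{type} is a tree rooted at level $h$ in which all degrees are permitted for nodes below the root. There are finitely many types. For $n\ge(2m)^h$, the nodes at level $h$ divide the gaps of $\cB_n$ among subtrees of these types. An insertion replaces one subtree by one or two others, in a way that does not depend on the rest of the tree. The subtrees are thus the balls of a P\'olya urn, where the activity of a type is its number of gaps.

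The following result is of a standard kind, cf.\ \cite{EZGMW,AFP}. We include a proof, since the urn need not be irreducible.

\begin{prop}\label{Purn}
Let $X_n^T$ be the number of fringe subtrees of type $T$ in $\cB_n$. Then $X_n^T/n$ converges almost surely to a constant.
\end{prop}

\begin{proof}
Let $Y_n(T)$ be the proportion of the gaps that lie in subtrees of type $T$, and regard $Y_n$ as a row vector. Each insertion adds one gap, so
\[
Y_{n+1}=Y_n+\frac{Y_nQ+\xi_{n+1}}{n+2}.
\]
Here $(\xi_n)$ are bounded martingale differences whose coordinates sum to $0$, and $Q$ is the generator of a Markov chain on the types. For $T'\ne T$, we have $Q(T,T')>0$ exactly when one insertion in $T$ can produce $T'$.

Repeated insertions in the rightmost gap leave behind nodes of degree $m$ at every level. Hence the type with all degrees equal to $m$ can be reached from every type. So $Q$ has a unique stationary distribution $\pi$, and on the vectors with sum $0$ its eigenvalues have negative real parts. On this subspace, therefore, $\|\prod_{i=j}^n(I+Q/i)\|=O((j/n)^\nu)$ for some $\nu\in(0,\frac12)$.

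Solving the recursion, we see that $Y_n-\pi$ is $O(n^{-\nu})$ plus a sum of martingale differences whose squared bounds add up to $O(n^{-2\nu})$. Azuma's inequality and the Borel--Cantelli lemma give $Y_n\to\pi$ almost surely.
\end{proof}

\section{A branching random walk for the leaves}\label{Sbrw}

We pass to continuous time. Start at time $0$ with one leaf that has $m$ gaps, and let each gap split at rate $1$. The number $Z(t)$ of gaps is a Yule process with mean $me^t$. It is independent of the sequence of trees, and the tree at time $t$ is $\cB_{Z(t)-1}$. Let $\tilde N_h(t)$ and $\tilde N_h^*(t)$ be the numbers of nodes and of complete nodes at level $h$ at time $t$. Proposition~\ref{Purn} gives
\begin{equation}\label{growth}
e^{-t}\E\tilde N_h(t)\to mc_h,\qquad e^{-t}\E\tilde N^*_h(t)\to mc_h\rho_h .
\end{equation}

Label the leaves that ever exist by binary words, so that the first leaf is $\emptyset$ and $u$ splits into $u0$ and $u1$. We call the words \emph{vertices}, and $|u|$ is the \emph{generation} of $u$. The terms \emph{ancestor} and \emph{descendant} will always refer to this binary tree, and each generation is ordered from left to right. Let $s_u$ be the time at which $u$ splits. The levels above the leaves are determined by the times $(s_u)$.

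The pairs of lifetimes $(s_{u0}-s_u,\,s_{u1}-s_u)$ are independent and identically distributed. In the following description, the $E_j$ are independent standard exponential variables, chosen afresh for each lifetime. For odd order, the two lifetimes are independent copies of $\sum_{j=m}^{2m-1}E_j/j$. For even order, they are $\sum_{j=m}^{2m}E_j/j$ and $\sum_{j=m+1}^{2m}E_j/j$, in uniformly random order. In both cases a lifetime $L$ satisfies $\E e^{-L}=\frac12$ and
\begin{equation}\label{mgf}
\log\E e^{\theta(L-\gl)}=\frac{\theta^2}{4m}+O\Bigl(\frac{|\theta|}m+\frac{|\theta|^3}{m^2}\Bigr),
\qquad|\theta|\le m/2.
\end{equation}

For a vertex $z$, define
\[
R(z,j):=\max_{|y|\le j}\bigl|s_{zy}-s_z-|y|\gl\bigr|.
\]
The lifetimes along a path are independent. Hence \eqref{mgf}, Chernoff's bound with $\theta=\pm cmx/j$, and a union bound give
\begin{equation}\label{dev}
\P\bigl(R(z,j)>x\bigr)\le C2^j\exp(-cmx^2/j),\qquad 1\le j\le m,\quad 0<x\le1.
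\end{equation}

Put $\delta:=(2m)^{-1/2}$ and $\gamma:=\sqrt{2\gl}$.

\begin{lem}\label{Lmax}
Let $m\to\infty$ and $k\to\infty$. Then the maximum and the minimum of $(s_{zy}-s_z-k\gl)/(\delta k)$ over $|y|=k$ tend in probability to $\gamma$ and $-\gamma$, respectively.
\end{lem}

\begin{proof}
We consider the maximum; the minimum is treated in the same way. For $\theta=\gamma/\delta$, the right-hand side of \eqref{mgf} is $\gl+o(1)$. So the maximum exceeds $\gamma+\eps$ with probability at most $\exp(-(\gamma\eps-o(1))k)$.

For the lower bound, centre the lifetimes by $\gl$ and divide them by $\delta$. A pair of lifetimes then converges in distribution, with bounded second moments, to a pair of independent standard normal variables. Let $M_r$ be the maximum in generation $r$ of the binary branching random walk with such normal steps. By the Hammersley--Kingman--Biggins theorem \cite{Biggins}, $M_r/r\to\gamma$ almost surely. Fatou's lemma applies, since $M_r$ is at least the position of a fixed vertex. So we may fix $r$ with $\E M_r>(\gamma-\eps)r$.

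For large $m$, the same inequality holds for our normalized walk. Starting at $z$, move $\lfloor k/r\rfloor$ times to the descendant $r$ generations down that splits last, and then continue along a fixed path. The increments are independent with bounded variances, so Chebyshev's inequality completes the proof.
\end{proof}

We use the customary size-biasing of a branching random walk, see \cite{Lyons}. Put $\zeta:=\E e^{-s_\emptyset}=\frac12+O(1/m)$. Define a probability measure $\P_g$ on realizations with a marked vertex $u$ of generation $g$ by
\begin{equation}
\E_g f:=\zeta^{-1}\E\sum_{|u|=g}e^{-s_u}f(u).
\end{equation}
Under $\P_g$, the word $u$ is uniform and the lifetimes along its path are independent. Apart from the first, they have a common mean $\mu=2\E(Le^{-L})=\gl+O(1/m)$ and variance $O(1/m)$.

Let $z$ be the ancestor of $u$ in generation $g-j$, and let $F$ be an event determined by the differences $s_{zy}-s_z$. Then $\P_g(F)=\E\bigl[\one_F\sum_{|y|=j}e^{-(s_{zy}-s_z)}\bigr]$. The sum is always at most $2^j$, and it is at most $2$ when $R(z,j)\le\frac1{10}$. Therefore
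\begin{equation}\label{bias}
\P_g(F)\le2^j\P(F)
\qquad\text{and}\qquad
\P_g(F)\le2\P(F)+2^j\P\bigl(R(z,j)>\tfrac1{10}\bigr).
\end{equation}

The next lemma converts estimates for generations into estimates in real time.

\begin{lem}\label{Label}
Fix $m$. Let $\chi_u\in[0,1]$ be random variables indexed by the vertices, and let
\[
S(\eps):=\E\sum_ue^{-(1+\eps)s_u}\chi_u .
\]
As $\eps\downarrow0$, every limit point of $\eps S(\eps)/(mc_1)$ lies between $\liminf_g\E_g\chi_u$ and $\limsup_g\E_g\chi_u$.
\end{lem}

\begin{proof}
We have $S(\eps)=\zeta\sum_g\E_g(e^{-\eps s_u}\chi_u)$. The inequality $|e^{-x}-e^{-y}|\le|x-y|(e^{-x}+e^{-y})$ and the Cauchy--Schwarz inequality give, for small $\eps$,
\[
\E_g\bigl|e^{-\eps s_u}-e^{-\eps\mu g}\bigr|=O\bigl(\eps\sqrt{g+1}\,e^{-\eps\mu g/2}\bigr).
\]
The sum of these errors is $O(\eps^{-1/2})$. Hence
\[
\eps S(\eps)=\zeta\eps\sum_ge^{-\eps\mu g}\E_g\chi_u+o(1),
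\]
and the claim holds with $\zeta/\mu$ in place of $mc_1$.

If all $\chi_u=1$, then $S(\eps)=\int_0^\infty e^{-(1+\eps)t}\,d\E\tilde N_1(t)$, which is asymptotic to $mc_1/\eps$ by \eqref{growth}. Thus $mc_1=\zeta/\mu$. This proves the lemma, and also \eqref{yao}.
\end{proof}

\section{Bursts and perfect nodes}\label{Sperfect}

This section is deterministic. We will repeatedly use that, once a node exists, it and the nodes below it can change only when a leaf below it splits. (Changes in the number of gaps of a leaf are ignored from now on.)

A node at level $h\ge2$ is \emph{perfect} at a given time if it is complete and all its leaves belong to the same generation. It then has $a^{h-1}$ leaves. Every leaf is also called perfect. A vertex is \emph{$h$-good} if at some time it is a leaf of a perfect node at level $h$. In particular, every vertex is $1$-good.

Consider a set of consecutive vertices of one generation. Its \emph{burst} is the period from the first to the last of their split times. The burst is \emph{separated} if it ends before any of the new leaves splits.

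\begin{lem}\label{Lpersist}
Let $B$ be a perfect node at level $h$, and suppose that the burst of its leaves is separated. Then the burst causes exactly one split at level $h$, namely that of $B$. This happens at the end of the burst for odd order and at its beginning for even order. When the burst is over, $B$ has been replaced by two perfect nodes.
\end{lem}

\begin{proof}
We use induction on $h$; the case $h=1$ is trivial. By the induction hypothesis, each child of $B$ splits exactly once during the burst, and leaves two perfect nodes when the burst is over.

For odd order, $B$ starts with degree $m$. It reaches degree $2m$ when its last child splits, which is at the end of the burst. It then splits into two nodes of degree $m$.

For even order, $B$ starts with degree $2m$. It is halved when its first child splits, which is at the beginning of the burst. Each half contains $m$ of the original children. It therefore ends with degree $2m$ and does not split.
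\end{proof}

The next lemma shows that bursts running roughly from left to right create a perfect node, whatever the initial degree.

\begin{lem}\label{Lheal}
Let $m\ge60$, $h\ge2$ and $w:=\lfloor m/10\rfloor$. Let $B$ be a node at level $h$, of degree at least $m$, whose children are perfect and whose leaves all belong to generation $g$. Suppose that the bursts of these leaves and of their descendants in generations $g+1$ and $g+2$ are separated. Suppose also that, in the first two of these bursts, any two vertices with at least $(w-1)a^{h-2}$ vertices between them split in the order from left to right. Then some descendant in generation $g+3$ of a leaf of $B$ is $h$-good.
\end{lem}

\begin{proof}
Write the degree of $B$ as $m+e$, and call $e\in[0,m]$ the \emph{excess}. By Lemma~\ref{Lpersist}, in a separated burst each child splits exactly once, at the split time of one of its own leaves, and leaves two perfect nodes. In particular, in the first two bursts, child $i$ of a node splits before child $i'$ whenever $i'\ge i+w$.

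Call a node with perfect children \emph{settled} if its excess is $0$ or $m$. A separated burst turns a settled node into perfect nodes, which are again settled. This is Lemma~\ref{Lpersist}, except for even order and excess $0$; in that case the node just collects $2m$ perfect children. It is therefore enough to find a settled node after two bursts.

Suppose that $0<e<m$. The node reaches degree $2m$ when $j:=m-e$ of its children have split. Under both rules, it is divided between the leftmost $m$ and the rightmost $m$ of the children present at that moment. Let $e_L$ and $e_R$ be the numbers of children in the two halves that have yet to split. When the burst is over, the halves have excesses $e_L$ and $e_R$. (For odd order, a half that reaches excess $m$ splits into two settled nodes.)

By the ordering property, the first $j$ children to split include all those with index at most $j-w$, and none with index greater than $j+w$. So the first $2(j-w)$ of the $2m$ children are new, and the last $2e-w$ are old. This gives
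\begin{equation}\label{excess}
e_L\le\max(0,\,2e-m+2w),\qquad e_R\ge\min(m,\,2e-w).
\end{equation}
If $e\le m/2$ then $e_L\le m/5$, and if $e>m/2$ then $e_R\ge9m/10$. Hence the first burst leaves a node with excess at most $m/5$ or at least $9m/10$. If this node is not settled, apply \eqref{excess} to it in the second burst. We get $e_L=0$ in the first case and $e_R=m$ in the second.
\end{proof}

\section{Almost all leaves lie in perfect nodes}\label{Sgood}

In this section and the next, $m$ is large and $h\le m^{1/10}$. Put
\[
D:=\lfloor m^{2/5}\rfloor,\qquad p:=2^{-D/2},\qquad
\beta_h(g):=\P_g(u\text{ is not $h$-good}).
\]

\begin{prop}\label{Pgood}
For all sufficiently large $m$ and all $h\le m^{1/10}$,
\[
\limsup_{g\to\infty}\beta_h(g)\le2^{-D/3}.
\]
\end{prop}

We first show that the property of being $h$-good is rarely lost. Let $v$ be a vertex of generation $g\ge D$, and let $z$ be its ancestor in generation $g-D$. Call $v$ \emph{safe} if $R(z,2D)\le\frac1{10}$ and at least $a^{h-1}$ descendants of $z$ in generation $g$ lie on each side of $v$.

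\begin{lem}\label{Lsafe}
If $v$ is safe and $h$-good, then its descendants in the next $D-1$ generations are $h$-good. Moreover, for $0\le j\le D$, the $\P_{g+j}$-probability that the ancestor of $u$ in generation $g$ is not safe is at most $p$.
\end{lem}

\begin{proof}
If $v$ is safe, then all leaves of a perfect node at level $h$ containing $v$ are descendants of $z$. Their bursts, and those of the following generations, are separated because $\gl>\frac2{10}$. The first claim follows by repeated use of Lemma~\ref{Lpersist}.

By \eqref{dev}, \eqref{bias} and the uniformity of $u$, the probability in the second claim is at most
\[
C2^{4D}\exp(-cm/D)+2a^{h-1}2^{-D}.
\]
This is at most $p$, since $D=o(m/D)$ and $h\log a=o(D)$.
\end{proof}

Next we construct the fluctuation that creates perfect nodes. Let $h\ge2$, and let $k$ be the least integer with $2^k\ge8ma^{h-2}$. Then $k\le Ch\log m$, so $k+3<D$. Put $\eta:=C_0k/\sqrt m$, where $C_0$ is a large absolute constant; note that $\eta=o(1)$.

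For a word $y$ of length at least $9$, let $i(y)\in\{0,\dots,511\}$ be the number given in binary by its first nine letters. Let $F_v$ be the event that
\begin{equation}\label{force}
\bigl|s_{vy}-s_v-|y|\gl-3\eta\, i(y)\bigr|\le\eta
\qquad\text{whenever } 9\le|y|\le k+3.
\end{equation}
Its probability $q:=\P(F_v)$ does not depend on $v$.

\begin{lem}\label{Lforce}
If $C_0$ is large enough, then $q\ge\exp(-Ck^2)$.
\end{lem}

\begin{proof}
By \eqref{dev}, we may choose $C_0$ so that $\P(R(v,k+3)\le\eta/2)\ge\frac12$. For each $y$ of length $9$, multiply the lifetime of $vy$ by $1+x_y$, where $x_y:=3\eta\,i(y)/\gl\le\frac14$. Let $\P'$ be the resulting law.

Suppose that $R(v,k+3)\le\eta/2$ before the change. The lifetime of $vy$ is then within $\eta$ of $\gl$, so it increases by $3\eta\,i(y)$, up to an error of at most $\eta/4$. Thus \eqref{force} holds after the change, and $\P'(F_v)\ge\frac12$.

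Each lifetime is a sum of at most $m+1$ exponential variables. Multiplying one exponential variable by $1+x$ gives a likelihood ratio with second moment $(1-x^2)^{-1}$. Hence
\[
\E(d\P'/d\P)^2\le\exp(Cm\eta^2)\le\exp(Ck^2).
\]
By the Cauchy--Schwarz inequality, $\frac14\le\P'(F_v)^2\le q\exp(Ck^2)$.
\end{proof}

\begin{lem}\label{Lcreate}
Let $|v|=g$. Suppose that $F_v$ holds and that all descendants of $v$ in generation $g+k-1$ are $(h-1)$-good. Then some descendant of $v$ in generation $g+k+3$ is $h$-good.
\end{lem}

\begin{proof}
Since $\eta=o(1)$, the event $F_v$ implies that the bursts of the descendants of $v$ in generations $g+k-1,\dots,g+k+2$ are separated. Let $\tau$ be the end of the first of these bursts.

Consider a descendant of $v$ in generation $g+k-1$ that has at least $a^{h-2}$ other such descendants on each side. It belongs at some time to a perfect node at level $h-1$, all of whose leaves are descendants of $v$. By Lemma~\ref{Lpersist}, at time $\tau$ this node has been replaced by two perfect nodes. So at time $\tau$ the $2^k$ descendants of $v$ in generation $g+k$ lie in perfect nodes at level $h-1$, except possibly for $2a^{h-2}$ of them at each end.

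Let $B$ be the node at level $h$ above one of the two central leaves, at time $\tau$. It has at most $2m$ children, and $2^{k-1}\ge4ma^{h-2}$. Hence all its children are among the perfect nodes just found. In particular, $B$ does not contain all leaves of the tree, so it is below the root and has degree at least $m$.

By \eqref{force}, two descendants $vy$ and $vy'$ of the same generation split in the order from left to right whenever $i(y)\ne i(y')$. In generations $g+k$ and $g+k+1$, the vertices with a given value of $i$ are consecutive, and their number is at most
\[
2^{k+1-9}\le ma^{h-2}/16\le(w-1)a^{h-2}.
\]
Thus Lemma~\ref{Lheal} applies to $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pgood}]
Let $h\ge2$, $g\ge D$ and $k':=k+3$. We work under $\P_{g+k'}$, and let $v$ be the ancestor of $u$ in generation $g$.

Whether a given vertex $v$ is $h$-good is decided before time $s_v$. This event and $s_v$ are therefore independent, under $\P$, of the differences $s_{vy}-s_v$. It follows that $\P_{g+k'}(v\text{ is not $h$-good})=\beta_h(g)$. By Lemma~\ref{Lsafe},
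\begin{equation}\label{rec1}
\beta_h(g+k')\le\beta_h(g)+p-\P_{g+k'}(v\text{ is not $h$-good},\ u\text{ is $h$-good}).
\end{equation}

We bound the last probability from below. Let $H_v$ be the event that all descendants of $v$ in generation $g+k-1$ are $(h-1)$-good. On $F_v$, every descendant $u'$ of $v$ in generation $g+k-1$ or $g+k'$ satisfies $e^{-s_{u'}}\ge e^{-k'}e^{-s_v}$. By Lemma~\ref{Lcreate}, the last probability in \eqref{rec1} is therefore at least
\[
e^{-k'}\zeta^{-1}\E\sum_{|v|=g}e^{-s_v}
\Bigl(\one\{v\text{ is not $h$-good}\}\one_{F_v}-\one_{F_v\setminus H_v}\Bigr).
\]
By independence, the first term contributes $e^{-k'}q\,\beta_h(g)$. On $F_v\setminus H_v$, there is a descendant $u'$ in generation $g+k-1$ that is not $(h-1)$-good, and $e^{-k'}e^{-s_v}\le e^{-s_{u'}}$. So the second term subtracts at most $\beta_{h-1}(g+k-1)$. We obtain
\begin{equation}
\beta_h(g+k')\le(1-e^{-k'}q)\,\beta_h(g)+\beta_{h-1}(g+k-1)+p.
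\end{equation}

Let $b_h:=\limsup_g\beta_h(g)$, so that $b_1=0$. By Lemma~\ref{Lforce},
\[
b_h\le e^{k'}q^{-1}(b_{h-1}+p)\le\exp(Ch^2\log^2m)\,(b_{h-1}+p).
\]
Iteration gives $b_h\le hp\exp(Ch^3\log^2m)$. Since $h^3\log^2m\le m^{3/10}\log^2m=o(D)$, this is at most $2^{-D/3}$ for large $m$.
\end{proof}

\section{Proofs of Theorem \ref{Tcomplete} and Theorem \ref{Tmean}}\label{Sproofs}

It suffices to consider large $m$. Let $2\le h\le m^{1/10}$, and put
\[
A:=a^{h-1},\qquad \ell:=\lceil\log_2A\rceil,\qquad x:=C_1\ell/\sqrt m,
\]
where $C_1$ is a large absolute constant. Thus $\ell\ge\log_2m$ and $x=O(h\log m/\sqrt m)=o(1)$. All estimates below hold uniformly for sufficiently large $g$, where the threshold may depend on $m$.

An $h$-good vertex $u$ belongs to only one perfect node at level $h$. Indeed, the nodes at level $h$ that contain $u$ during its life are nested, and a perfect one consists of exactly $A$ vertices of generation $|u|$. Denote this node by $B(u)$. Let $\sigma(u)$ be the largest split time of its leaves for odd order, and the smallest for even order.

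We use two events. Let $G$ be the event that $u$ is $h$-good, that the burst of $B(u)$ is separated, and that this burst has length at most $\frac15$. This is a property of the node $B(u)$, and it holds if $u$ is $h$-good and safe. By Proposition~\ref{Pgood} and Lemma~\ref{Lsafe},
\begin{equation}\label{PG}
\P_g(G^c)\le2^{-D/4}\le m^{-2}/A.
\end{equation}

Next, let $z$ be the ancestor of $u$ in generation $g-3\ell$. Let $G'$ be the event that $u$ is $h$-good, that $R(z,3\ell+1)\le x$, and that at least $A$ descendants of $z$ in generation $g$ lie on each side of $u$. Then $G'\subseteq G$. If $C_1$ is large enough, \eqref{dev} and \eqref{bias} give
\begin{equation}\label{PG'}
\P_g((G')^c)=O(m^{-2}).
\end{equation}
On $G'$, all leaves of $B(u)$ split within time $2x$ of $s_u$.

\begin{proof}[Proof of Theorem~\ref{Tmean}]
Let $\chi_u$ be the indicator that the split of $u$ causes a split at level $h$. With this choice,
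\[
S(\eps)=\int_0^\infty e^{-(1+\eps)t}\,d\E\tilde N_h(t)\sim mc_h/\eps
\]
by \eqref{growth}. By Lemma~\ref{Label}, $c_h/c_1$ lies between $\liminf_g\E_g\chi_u$ and $\limsup_g\E_g\chi_u$.

Let $B$ be a perfect node whose burst is separated. By Lemma~\ref{Lpersist}, exactly one of its $A$ leaves has $\chi_u=1$, and this leaf splits at time $\sigma(u)$. Therefore
\[
\sum_{u\in B}e^{-s_u}\chi_u=\frac1A\sum_{u\in B}e^{-s_u}\,e^{s_u-\sigma(u)} .
\]
Sum this identity over the nodes of generation $g$ for which $G$ holds. By \eqref{PG} and \eqref{PG'},
\begin{equation}\label{key}
A\,\E_g\chi_u=\E_g\bigl[e^{s_u-\sigma(u)};G'\bigr]+O(m^{-2})
=1-\E_g\bigl[\sigma(u)-s_u;G'\bigr]+O(x^2).
\end{equation}
In particular,
\begin{equation}\label{ratio}
c_h/c_1=a^{1-h}\bigl(1+O(x)\bigr),
\end{equation}
which yields \eqref{dh}.

Now fix $h$ and let $m\to\infty$. We claim that, in $\P_g$-probability,
\begin{equation}\label{claim}
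\frac{\sigma(u)-s_u}{\delta\ell}\to\pm\gamma,
\end{equation}
where the upper sign refers to odd order and the lower sign to even order.

Fix an integer $j$, and let $z'$ be the ancestor of $u$ in generation $g-\ell-j$. With probability at least $1-2^{1-j}-o(1)$, the vertex $u$ is $h$-good and all leaves of $B(u)$ are descendants of $z'$. These leaves are more than $2^{\ell-1}$ consecutive vertices. They therefore include all descendants in generation $g$ of one of the $2^{j+2}$ vertices $z'y$ with $|y|=j+2$.

Apply Lemma~\ref{Lmax} to $z'$ and to each of these finitely many vertices. Their split times differ from $s_{z'}+(j+2)\gl$ by $O(\delta)$ in probability. By the second bound in \eqref{bias}, these conclusions hold under $\P_g$ too. On the event just described we thus get, in probability,
\[
\sigma(u)-s_{z'}-(\ell+j)\gl=(\pm\gamma+o(1))\,\delta\ell .
\]
On the other hand, under $\P_g$ the variable $s_u-s_{z'}-(\ell+j)\gl$ has mean $O(\ell/m)$ and variance $O(\ell/m)$, so it is $o(\delta\ell)$ in probability. Since $j$ is arbitrary, \eqref{claim} follows.

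The left-hand side of \eqref{claim} is bounded on $G'$. Moreover,
\[
\gamma\delta\ell=(h-1+o(1))\frac{\log m}{\sqrt{m\gl}} .
\]
Hence \eqref{key} and bounded convergence give
\[
\frac{c_h}{c_1}=a^{1-h}\Bigl(1\mp(h-1+o(1))\frac{\log m}{\sqrt{m\gl}}\Bigr).
\]
This is trivially true for $h=1$ as well. Dividing the formulas for $h-1$ and $h$, we obtain \eqref{dh2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcomplete}]
This time let $\chi_u$ be the indicator that $G'$ holds for $u$. If $\chi_u=1$, then Lemma~\ref{Lpersist} shows that the place of $B(u)$ is occupied by two perfect nodes throughout the period $s_u+2x\le t<s_u+\gl-2x$. At most $A$ vertices $u$ give the same pair of nodes, and different pairs are disjoint. Hence
\[
\tilde N_h^*(t)\ge\frac2A\sum_u\chi_u\one\{s_u+2x\le t<s_u+\gl-2x\}.
\]
Multiply by $\eps e^{-(1+\eps)t}$, integrate over $t$, take expectations, and let $\eps\downarrow0$. By \eqref{growth}, Lemma~\ref{Label} and \eqref{PG'},
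\[
c_h\rho_h\ge\frac{2c_1}A\bigl(1-O(m^{-2})\bigr)\int_{2x}^{\gl-2x}e^{-r}\,dr
=\frac{c_1}A\bigl(1-O(x)\bigr).
\]
Together with \eqref{ratio}, this gives $\rho_h\ge1-O(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cnodes}]
An insertion splits at least $h$ nodes exactly when it splits a node at level $h$. The probability of this is a linear function of the vector $\E Y_n$ from Section~\ref{Surn}, so it converges. It also equals $\E N_h(n+1)-\E N_h(n)$, so the limit is $c_h$. Now \eqref{ch} follows from \eqref{yao} and \eqref{ratio}.

Below the root we have $N_{h+1}(n)\le N_h(n)/m$. So the number of nodes above level $h$ is at most $N_h(n)/(m-1)+1$. The total number of nodes divided by $n$ therefore tends almost surely to $\sum_{h\ge1}c_h=c_1+c_2(1+O(1/m))$. Finally, \eqref{ratio} with $h=2$ gives \eqref{total}.
\end{proof}

\section{Proof of Theorem \ref{Tpower}}\label{Spower}

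By \eqref{dev}, $R(\emptyset,2D)\le m^{-1/20}$ with probability $1-o(1)$. Also $s_\emptyset\to\gl$ in probability. The martingale $e^{-t}Z(t)/m$ has mean $1$ and variance at most $1/m$, so Doob's inequality applies to it. Hence, with probability $1-o(1)$, we have
\[
s_u=(|u|+1)\gl+o(1)\quad\text{for all }|u|\le2D,
\qquad
Z(t)=(1+o(1))me^t\quad\text{for all }t,
\]
with uniform error terms. We work on this event. The bursts of the entire generations $g<2D$ are then separated.

We claim that, for $1\le g\le 2D$, when the leaves are exactly the vertices of generation $g$, the children of the root are perfect and its degree is a power of two between $2$ and $a$. This is true for $g=1$. Suppose that it holds for $g$. If the degree of the root is less than $a$, then by Lemma~\ref{Lpersist} the next burst doubles it without splitting the root. If the degree is $a$, then the root is perfect, and the burst replaces it by two perfect nodes under a new root. This proves the claim. Since there are $2^g$ leaves, the height at this time is $1+\lceil g/\log_2a\rceil$.

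The tree $\cB_n$ occurs at time $\log(n/m)+o(1)$. The height is non-decreasing in time, so it equals $\log_2(n/m)/\log_2a+O(1)$, which gives (i). Since $\log_2m$ is an integer, the assumption in (ii) says that this time is at distance at least $\eps\gl-o(1)$ from every multiple of $\gl$. The leaves then form exactly one generation, and (ii) follows from the claim.
\qed

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous, Asymptotic fringe distributions for general families of random trees.
\emph{Ann. Appl. Probab.} \textbf{1} (1991), 228--266.

\bibitem{AFP}
D.~Aldous, B.~Flannery and J.~L. Palacios, Two applications of urn processes: the fringe analysis of search trees and the simulation of quasi-stationary distributions of Markov chains.
\emph{Probab. Engrg. Inform. Sci.} \textbf{2} (1988), 293--307.

\bibitem{BaezaYates}
R.~A. Baeza-Yates, Fringe analysis revisited.
\emph{ACM Comput. Surv.} \textbf{27} (1995), 109--119.

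\bibitem{BagchiPal}
A.~Bagchi and A.~K. Pal, Asymptotic normality in the generalized P\'olya--Eggenberger urn model, with an application to computer data structures.
\emph{SIAM J. Algebraic Discrete Methods} \textbf{6} (1985), 394--405.

\bibitem{BM}
R.~Bayer and E.~McCreight, Organization and maintenance of large ordered indexes.
\emph{Acta Inform.} \textbf{1} (1972), 173--189.

\bibitem{Biggins}
J.~D. Biggins, The first- and last-birth problems for a multitype age-dependent branching process.
\emph{Adv. Appl. Probab.} \textbf{8} (1976), 446--459.

\bibitem{Burns}
B.~Chauvin, D.~Gardy, N.~Pouyanne and D.-H. Ton-That, B-urns.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{13} (2016), 605--634.

\bibitem{ChernHwang}
H.-H. Chern and H.-K. Hwang, Phase changes in random $m$-ary search trees and generalized quicksort.
\emph{Random Structures Algorithms} \textbf{19} (2001), 316--358.

\bibitem{EZGMW}
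B.~Eisenbarth, N.~Ziviani, G.~H. Gonnet, K.~Mehlhorn and D.~Wood, The theory of fringe analysis and its application to 2--3 trees and B-trees.
\emph{Inform. and Control} \textbf{55} (1982), 125--174.

\bibitem{Waves}
N.~Glombiewski, B.~Seeger and G.~Graefe, Waves of misery after index creation.
In \emph{Datenbanksysteme f\"ur Business, Technologie und Web (BTW 2019)}, Gesellschaft f\"ur Informatik, 2019.

\bibitem{HJ}
C.~Holmgren and S.~Janson, Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees.
\emph{Probab. Surv.} \textbf{14} (2017), 53--154.

\bibitem{HJS}
C.~Holmgren, S.~Janson and M.~\v{S}ileikis, Multivariate normal limit laws for the numbers of fringe subtrees in $m$-ary search trees and preferential attachment trees.
\emph{Electron. J. Combin.} \textbf{24} (2017); arXiv:1603.08125.

\bibitem{Janson}
S.~Janson, Functional limit theorems for multitype branching processes and generalized P\'olya urns.
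\emph{Stochastic Process. Appl.} \textbf{110} (2004), 177--245.

\bibitem{Lyons}
R.~Lyons, A simple path to Biggins' martingale convergence for branching random walk.
In \emph{Classical and Modern Branching Processes}, Springer, 1997, 217--221.

\bibitem{Yao}
A.~C.-C. Yao, On random 2--3 trees.
\emph{Acta Inform.} \textbf{9} (1978), 159--170.

\end{thebibliography}

\end{document}
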